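# A short proof of the stability theorem for value distributions of read-once polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yashunsky and Tabalin found a region $\mathcal B_k$ of the probability simplex that is preserved by additive and multiplicative convolution over every finite field of order $k\ge4$, and more generally by quasigroup operations with or without an absorbing zero. We give a short, self-contained proof of their theorem in its full quasigroup form. The argument is the same for all $k\ge2$. It rests on one monotonicity lemma and uses no polynomial certificates or numerical estimates.

## 1. Introduction

Let $Q$ be a set of $k\ge2$ elements, and put $n=k-1$. Write $p_1^\downarrow\ge\dots\ge p_k^\downarrow$ for the sorted atoms of a probability distribution $p$ on $Q$. Define

$$
\psi(t)=\frac{(1-t)-(1-t)^k}{n},\qquad
\mathcal B_k=\{p:\ p_k^\downarrow\ge\psi(p_2^\downarrow)\}.
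$$

A binary operation $\star$ is a *quasigroup operation* if all its left and right translations are permutations. The convolution associated with any binary operation $\star$ is

$$
(x*y)(g)=\sum_{i\star j=g}x(i)\,y(j).
$$

**Theorem.** *Let $k\ge2$. Suppose that either*

1. *$\star$ is a quasigroup operation on $Q$, or*
2. *there is an element $0\in Q$ with $0\star g=g\star0=0$ for all $g$, and $\star$ restricts to a quasigroup operation on $Q\setminus\{0\}$.*

*Then $\mu*\nu\in\mathcal B_k$ for all $\mu,\nu\in\mathcal B_k$.*

Part 1 covers every group of order $k$, and part 2 covers multiplication in a field of order $k$. Point masses and the uniform law belong to $\mathcal B_k$, since $\psi(t)\le t$. Induction on the formula therefore shows that every read-once polynomial over such a field, evaluated at independent uniform inputs, has its value distribution in $\mathcal B_k$.

### Previous results

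Yashunsky [2] constructed sets of distributions preserved by read-once formulas over finite fields. In 2021 he settled the three-element field, where membership in $\mathcal B_3$ reads $p_1^\downarrow-p_3^\downarrow\le(p_1^\downarrow+p_3^\downarrow)^3$; see the account in [1, §1]. The case $k=2$ is trivial.

For $k\ge4$ the theorem is due to Yashunsky and Tabalin [1, Theorems 1.1 and 1.3], who also formalized it in Lean. Theirs is the only earlier proof known to me. It occupies Sections 2–7 and Appendices B–D of [1]. It uses positivity certificates of degree up to 16, a table of rational root brackets, and separate arguments for several ranges of $k$.

### What is new

The contribution of this paper is the proof. It has four new steps.

- For quasigroup convolution, a direct comparison using the monotonicity of $\psi(t)/t$ replaces the tangent, crossing and polynomial-band arguments of [1, §3].
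- One scaling inequality, Lemma 1, replaces both the sharp-family inequality and the sharp mixed inequality [1, Lemma 2.4 and Appendix C].
- When zero is the most likely value of both factors, the factorization (10) replaces the rank inequality and its certificates [1, §5.1 and Appendix B].
- When this holds for neither factor, the interval estimate (11) replaces the path and reserve arguments [1, §6 and Appendix D].

From [1] I keep the function $\delta$ and the threshold $T$ defined below, the use of $(k+2)^{k-1}\le k^k$, and the case division according to the rank of the zero atom. I also keep the device of subtracting a constant lower bound from each factor, and the observation that only one output pairs the two largest atoms. The endpoint $\zeta=z$ of (11) is Yashunsky's submultiplicativity argument, described in [1, §1]. Everything used is proved here. The separate results of [1] on the volume of $\mathcal B_k$ are not considered.

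## 2. Functions of one variable

For $t\in[0,1]$ put

$$
\delta(t)=t-\psi(t),\qquad \rho(t)=t+(n-1)\psi(t)=n\psi(t)+\delta(t).
$$

Thus $\rho(t)$ is the least possible sum of $n$ numbers that are all at least $\psi(t)$ and have maximum $t$.

Write $q=1-t$, so that $n\psi(t)=q-q^k$. The function

$$
\varphi(t)=\frac{q+q^2+\dots+q^n}{n}
$$

is decreasing, takes values in $[0,1]$, and satisfies $\psi(t)=t\varphi(t)$. The AM–GM inequality gives

$$
\varphi(t)\ge q^{k/2}\ge q^n. \tag{1}
$$

Since $\delta'(t)=\frac kn(1-q^n)$, the function $\delta$ increases strictly from $0$ to $1$. Let $T\in(0,1)$ be the unique solution of $\delta(T)=(1-T)^k$. The identity $1-t-\rho(t)=q^k-\delta(t)$ shows that $\rho(T)=1-T$ and that

$$
t\le T\iff\delta(t)\le q^k\iff t+\rho(t)\le1. \tag{2}
$$

If $p\in\mathcal B_k$ and $t=p_2^\downarrow$, then $1\ge2t+(k-2)\psi(t)=t+\rho(t)$. Hence **the second-largest atom of every member of $\mathcal B_k$ is at most $T$.**

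We use the following elementary fact twice. If $f\in C^1[0,1]$, $f(0)=f'(0)=0$, and $f'$ is concave, then for $\lambda,v\in[0,1]$,

$$
f(\lambda v)=\lambda\int_0^v f'(\lambda\xi)\,d\xi\ge\lambda^2f(v). \tag{3}
$$

In particular, (3) holds for $f=\delta$.

**Lemma 1.** *The function $\psi$ is nondecreasing on $[0,T]$. Moreover, let $0<t\le T$ and $0<\lambda\le1$, and define $\tau\in(0,t]$ by $\delta(\tau)=\lambda^k\delta(t)$. Then*

$$
n\psi(\tau)\le\lambda\rho(t)-\lambda^k\delta(t). \tag{4}
$$

*Proof.* For $v\ge0$ let

$$
f(v)=(1+nv)^{k/n}-1-kv,\qquad\text{so that}\qquad f'(v)=k\bigl((1+nv)^{1/n}-1\bigr).
$$

Then $f$ is strictly increasing and satisfies the hypotheses of (3). Since $j(k-j)\le k^2/4$,

$$
k^2=\prod_{j=1}^n\Bigl(1+\frac1j\Bigr)\Bigl(1+\frac1{k-j}\Bigr)
=\prod_{j=1}^n\Bigl(1+\frac{k+1}{j(k-j)}\Bigr)\ge\Bigl(1+\frac2k\Bigr)^{2n}.
$$

Thus $k^{k/n}=k\cdot k^{1/n}\ge k+2$, which says that $f(1)\ge1$.

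Let $0\le t\le T$ and put $v=\psi(t)/q^k$. Then $1+nv=q^{-n}$, so by (2),

$$
f(v)=q^{-k}-q^{-n}-v=\frac{\delta(t)}{q^k}\le1\le f(1).
$$

Hence $v\le1$. This means $kq^n\ge1$, so $\psi'(t)=(kq^n-1)/n\ge0$, proving the first assertion.

By (3) we also have $f(v)\ge v^2f(1)\ge v^2$, that is, $q^k\delta(t)\ge\psi(t)^2$. Differentiation gives $q\delta'=k\psi$ and $q\rho'=nq^k+\psi$. Therefore, on $[0,T]$,

$$
q\,(k\rho'\delta-\rho\delta')=k\delta(nq^k+\psi)-k\psi(n\psi+\delta)=kn\,(q^k\delta-\psi^2)\ge0.
$$

So $\rho^k/\delta$ is nondecreasing on $(0,T]$. Comparing its values at $\tau$ and $t$ gives $\rho(\tau)\le\lambda\rho(t)$. Subtracting $\delta(\tau)$ gives (4). ∎

Monotonicity yields a convenient test. For $\theta\in[0,1]$, $\tau\in[0,T]$ and real $c$,

$$
\psi(\tau)\le c\ \text{ and }\ \theta\le c+\delta(\tau)\quad\Longrightarrow\quad\psi(\theta)\le c. \tag{5}
$$

Indeed, if $\theta\le\tau$, then $\psi(\theta)\le\psi(\tau)\le c$. If $\theta>\tau$, then $\psi(\theta)=\theta-\delta(\theta)\le\theta-\delta(\tau)\le c$.

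## 3. Convolution bounds and the proof of part 1

**Lemma 2.** *Let $x,y$ be functions on a quasigroup of order $N$, with sums $r,s$. Suppose that $x\ge m\ge0$ and $y\ge\ell\ge0$ for constants $m,\ell$. Put*

$$
w=x*y,\qquad R=r-Nm,\qquad S=s-N\ell,\qquad c=ms+\ell R=\ell r+mS.
$$

*Let $t\ge m$ and $u\ge0$. Then:*

- *(a) $w\ge c$ everywhere.*
- *(b) If $x\le t$ everywhere, then $w\le\ell r+tS$ everywhere.*
- *(c) If each of $x\le t$ and $y\le u$ fails at no more than one point, then $w\le ts+uR$ fails at no more than one point.*

*Proof.* Fix $g$, and let $\pi$ be the permutation defined by $i\star\pi(i)=g$. Then

$$
w(g)=\sum_i x(i)y(\pi(i))=\ell r+\sum_i x(i)\bigl(y(\pi(i))-\ell\bigr).
$$

The weights $y(\pi(i))-\ell$ are nonnegative and sum to $S$. This proves (a) and (b).

For (c), choose $i_0,j_0$ such that $x\le t$ off $i_0$ and $y\le u$ off $j_0$. If $g\ne i_0\star j_0$, then $\pi(i_0)\ne j_0$, and so

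$$
w(g)=ts+\sum_i\bigl(x(i)-t\bigr)y(\pi(i))\le ts+\bigl(x(i_0)-m\bigr)y(\pi(i_0))\le ts+Ru.\qquad∎
$$

When $t,u\in[0,1]$, $m=\psi(t)$ and $\ell=\psi(u)$, the bounds in (a) and (c) can be compared term by term. Since $\varphi$ is decreasing, every $\theta\in[0,1]$ satisfies

$$
\max(t,u)\le\theta\le ts+uR\quad\Longrightarrow\quad
\psi(\theta)=\varphi(\theta)\theta\le\varphi(t)ts+\varphi(u)uR=c. \tag{6}
$$

From now on $\mu,\nu\in\mathcal B_k$, and **$t,u,\theta$ denote the second-largest atoms of $\mu,\nu,\mu*\nu$**, respectively. Recall that $t,u\le T$.

**Proof of part 1.** Apply Lemma 2 to $x=\mu$ and $y=\nu$, with $m=\psi(t)$ and $\ell=\psi(u)$. Every atom of $\mu*\nu$ is at least $c$, so it suffices to show that $\psi(\theta)\le c$.

Since $r=s=1$, we have $c\ge\max(m,\ell)$. If $\theta\le\max(t,u)$, monotonicity gives $\psi(\theta)\le\max(m,\ell)\le c$. Otherwise (6) applies, because $\theta\le ts+uR$ by Lemma 2(c). ∎

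## 4. Proof of part 2

If one factor is a point mass, then $\mu*\nu$ is a point mass or a rearrangement of the other factor. So assume $t,u>0$.

Put $a=\mu(0)$ and $b=\nu(0)$. Let $x,y$ be the restrictions of $\mu,\nu$ to $Q\setminus\{0\}$. Their sums are $r=1-a>0$ and $s=1-b>0$. The distribution $\mu*\nu$ equals $w=x*y$ on $Q\setminus\{0\}$, and its atom at zero is

$$
z=1-rs=a+rb.
$$

Passing to the opposite operation exchanges $\mu$ and $\nu$. We may therefore assume that one of the following holds.

- **Case 1:** $a>t$ and $b\le u$.
- **Case 2:** $a>t$, $b>u$ and $r/t\ge s/u$.
- **Case 3:** $a\le t$ and $b\le u$.

We use Lemma 2 and its notation with $N=n$ and $m=\psi(t)$. In Cases 2 and 3 take $\ell=\psi(u)$. In Case 1 take $\ell=\psi(b)$, which is at most $\psi(u)$ by Lemma 1.

In every case $m$ and $\ell$ are lower bounds for all atoms of $\mu$ and $\nu$, respectively. Since $0\le S\le1$, we get $z=a+rb\ge mS+r\ell=c$. Together with Lemma 2(a), this shows that every atom of $\mu*\nu$ is at least $c$. It remains to prove that

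$$
\psi(\theta)\le c.
$$

### A reduction for Cases 1 and 2

Since $a>t$, the maximum of $x$ is $t$. In particular $r\ge\rho(t)$. Define $\tau\in[0,t]$ by $\delta(\tau)=S\delta(t)$. By Lemma 2(b),

$$
\theta\le\max w\le\ell r+tS=c+\delta(\tau). \tag{7}
$$

By (5), it suffices in these two cases to show that $\psi(\tau)\le c$.

### Case 1

Here $n\ell=s-s^k$, so $S=s^k$. Lemma 1 with $\lambda=s$ gives

$$
n\psi(\tau)\le s\rho(t)-s^k\delta(t)=(s-s^k)\rho(t)+ns^k\psi(t)\le n(\ell r+mS)=nc.
$$

### Case 2

Write $\gamma=\varphi(u)=\ell/u$. Since $b>u$, the maximum of $y$ is $u$, and so

$$
\rho(u)\le s\le\min(nu,\,1-u).
$$

The lower bound on $s$ and (1) give

$$
1-s\le1-\rho(u)=\ell+(1-u)^k\le u\gamma+(1-u)\gamma=\gamma. \tag{8}
$$

The two upper bounds on $s$, with (8) and (1), give

$$
S=s-nu\gamma\le s(1-\gamma)\le s^2,\qquad S\le1-u-n\ell=(1-u)^k\le\gamma^2. \tag{9}
$$

Thus $s$ and $\gamma$ are both at least $\sqrt S$, and their sum is at least $1$. Hence

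$$
0\le(s-\sqrt S)(\gamma-\sqrt S)\le\gamma s+S-\sqrt S. \tag{10}
$$

By (3), $\delta(\sqrt S\,t)\ge S\delta(t)=\delta(\tau)$, so $\tau\le\sqrt S\,t$. The assumption $r/t\ge s/u$ gives $\gamma st\le\ell r$. Combining these with (10) and the identity in (7), we obtain

$$
\tau\le\sqrt S\,t\le(\gamma s+S)\,t\le\ell r+tS=c+\delta(\tau).
$$

This is the required inequality $\psi(\tau)\le c$.

### Case 3

Put $z^*=1-(1-t)(1-u)$, so that $z^*\ge\max(z,t,u)$. We claim that

$$
\psi(\zeta)\le c\qquad\text{for every }\zeta\in[z,z^*]. \tag{11}
$$

By continuity we can write $1-\zeta=r_0s_0$ with $r_0\in[1-t,r]$ and $s_0\in[1-u,s]$. Since $1-r_0\le t\le T$,

$$
r_0-r_0^k=n\psi(1-r_0)\le nm\le1-t\le r_0.
$$

So $0\le r_0-nm\le r_0^k$, and likewise $0\le s_0-n\ell\le s_0^k$. Now $c=ms+\ell r-nm\ell\ge ms_0+\ell r_0-nm\ell$, and therefore

$$
nc\ge r_0s_0-(r_0-nm)(s_0-n\ell)\ge r_0s_0-(r_0s_0)^k=n\psi(\zeta).
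$$

This proves (11), and we are done if $\theta\in[z,z^*]$.

*Suppose $\theta>z^*$.* Then $\theta>z$, so the two largest atoms of $\mu*\nu$ occur at nonzero elements. Lemma 2(c) gives $\theta\le ts+uR$, and (6) gives $\psi(\theta)\le c$.

*Suppose $\theta<z$.* If $z\le T$, then $\psi(\theta)\le\psi(z)\le c$. If $z>T$, apply Lemma 1 at the point $T$ with $\lambda=(1-z)/(1-T)$. Since $\delta(T)=(1-T)^k$ and $\rho(T)=1-T$, we obtain $\tau\in(0,T]$ with

$$
\delta(\tau)=(1-z)^k,\qquad \psi(\tau)\le\psi(z)\le c.
$$

The number $\theta$ is one of the $n$ values of $w$. These are all at least $c$ and sum to $1-z$, so

$$
\theta-c\le1-z-nc\le1-z-n\psi(z)=(1-z)^k=\delta(\tau).
$$

Now (5) gives $\psi(\theta)\le c$. This completes the proof of the theorem. ∎
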